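\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Strong-Coupling Solution of the Self-Consistent Born Equation
for a Hole in the Three-Band Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the self-consistent Born equation for one hole in an infinite
CuO$_2$ plane without further approximation. For dispersive magnons,
including Heisenberg magnons, and any oxygen-oxygen hopping we prove that
$E(k)=E_*+c_1J^{2/3}-c_2J\ln(1/J)+Je(k)+o(J)$ with $c_1,c_2>0$.
The string law thus has a logarithmic correction, and the band has a
limiting shape. The spectral function tends to a ladder of peaks of equal
weight at the zeros of the Airy function. Both results also hold for the
Born equation of the $t$-$J$ model. In the three-band equation with gapless
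magnons, the lower edge of the spectrum carries no quasiparticle pole.
With Ising magnons the band minimum is isotropic exactly at $t_{pp}=t_b$,
independently of $J$.
\end{abstract}
\maketitle

Photoemission from insulating Sr$_2$CuO$_2$Cl$_2$ probes one hole in an
antiferromagnet \cite{wells}. The observed band has a width of about $2.2J$
and a nearly isotropic minimum at $k_0=(\pi/2,\pi/2)$. Its energies at
$(0,0)$ and $(\pi,0)$ are nearly equal. The $t$-$J$ model accounts for the
width and for the position of the minimum, but not for the other two features.

Starykh, de Alcantara Bonfim and Reiter \cite{sbr} fitted these data with the
three-band model in the self-consistent Born approximation (SCBA). Solving
the equation on a momentum grid, they attributed the isotropy to the
oxygen-oxygen hopping $t_{pp}$, and found quasiparticle poles with
$Z(k_0)\simeq0.25$. A finite grid leaves open the role of the softest
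magnons. A fit also leaves open how the spectrum depends on $J$ when $J$ is
the smallest energy scale. We address both questions analytically, and derive
a criterion for isotropy in the Ising limit.

The Hamiltonian is \cite{emery,sbr}
\begin{align}
H={}&J\sum_{\langle mm'\rangle}\left[S^z_mS^z_{m'}
+\alpha(S^x_mS^x_{m'}+S^y_mS^y_{m'})\right]
-t_{pp}\sum_{\langle ij\rangle}(a_i^\dagger a_j+{\rm H.c.})\nonumber\\
&+\sum_m B_m^\dagger\Big[2(t_a+t_b)\,\vec S_m\cdot\vec s
+\frac{t_b-t_a}{2}\Big]B_m .\label{H}
\end{align}
Here $a_i$ is the hole spinor on oxygen $i$, and $B_m$ is the sum of the four
$a_i$ around copper $m$. Each bond is counted once. We allow an anisotropy
$0\le\alpha\le1$; Ref.~\cite{sbr} has $\alpha=1$. We take $t_a,t_b>0$,
$t_{pp}\ge0$ and $0<J<2t_a+t_{pp}$, in units where $t_a+t_b=1$.

In linear spin-wave theory the magnon energies and Bogoliubov factors are
\[
\omega_q=J\nu_q,\quad \nu_q=2\sqrt{1-\alpha^2\gamma_q^2},\quad
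u_q^2=v_q^2+1=\frac1{\nu_q}+\frac12,\quad
u_qv_q=-\frac{\alpha\gamma_q}{\nu_q}.
\]
We write $\gamma_q,\eta_q=(\cos q_x\pm\cos q_y)/2$ and $Q=(\pi,\pi)$.
Momentum integrals are normalized to one.

As a basis for the hole we take the four oxygens $+x,-x,+y,-y$ around each
copper, with spin antiparallel to the ordered moment of that copper. Put
\[
w_1,d_1=\tfrac12(1,1,\pm1,\pm1)^T,\qquad
w_2,d_2=\tfrac12(e^{ik_x},e^{-ik_x},\pm e^{ik_y},\pm e^{-ik_y})^T .
\]
These are plaquette states with antiparallel (1) and parallel (2) spin. Their
overlaps are $w_1^\dagger w_2=d_1^\dagger d_2=\gamma_k$ and
$w_1^\dagger d_2=d_1^\dagger w_2=\eta_k$. Every O--O bond belongs to one
plaquette, and hopping around a plaquette has energy $-2t_{pp}$ on $w$,
$2t_{pp}$ on $d$, and zero on the other two states. In the N\'eel background
the hole therefore has the Hamiltonian
\begin{equation}
h(k)=-(4t_a+2t_{pp})w_1w_1^\dagger+(4t_b-2t_{pp})w_2w_2^\dagger
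+2t_{pp}(d_1d_1^\dagger+d_2d_2^\dagger).\label{h}
\end{equation}
A spin flip interchanges $w_1$ and $w_2$, so the vertex for magnon emission is
\begin{equation}
U(k,q)=W_{k-q}V_qW_k^\dagger,\qquad W_k=(w_1,w_2),\qquad
V_q=4\begin{pmatrix}0&v_q\\u_q&0\end{pmatrix}.\label{U}
\end{equation}
This is the vertex of Ref.~\cite{sbr}, in whose basis
$w_{1,2}=(\rho_{k,\mp},\rho_{k,\pm})^T/4$.

The self-energy has the form $W\sigma W^\dagger$ with a $2\times2$ matrix
$\sigma$. In terms of $F=-G$ the SCBA \cite{klr,sbr} reads
\begin{gather}
\sigma(k,E)=\cN[\sigma](k,E)\equiv
\int dq\,V_q^\dagger f(k-q,E-\omega_q)V_q ,\label{scba}\\
f=W^\dagger FW,\qquad F^{-1}=Y=h-E-W\sigma W^\dagger .\nonumber
\end{gather}
The spectral function is $A(k,E)=\pi^{-1}{\rm Im}\Tr F(k,E+i0)$.
Inequalities between matrices refer to quadratic forms, and $c,C$ denote
positive constants. As long as $Y>0$, the map $\cN$ increases with $\sigma$
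and with the explicit $E$ in $Y$. For $E<0$, Eq.~(\ref{h}) gives
\begin{equation}
|E|\,|\psi|^2\le\psi^\dagger Y\psi+C(1+\|\sigma\|)|W^\dagger\psi|^2 .
\label{coer}
\end{equation}

We use the known representation of noncrossing diagrams by distinguishable
magnons \cite{speicher}, which is closely related to Reiter's wave function
\cite{reiter}. Let $H(k)$ act on sequences of unsymmetrized functions
$\psi_n(q_1,\dots,q_n)\in\mathbb C^4$, $n\ge0$. With $p=k-\sum_{j\le n}q_j$,
its diagonal part is $h(p)+\sum_{j\le n}\omega_{q_j}$. Its off-diagonal part
is $\psi_n\mapsto U(p,q_{n+1})\psi_n$ plus the adjoint. Since
$\int dq/\nu_q<\infty$, the $k$-dependent part of $H(k)$ is bounded and
smooth in norm. Deleting the $n=0$ sector leaves the direct integral of
$H(k-q)+\omega_q$. Hence the $n=0$ block of $[H(k)-E]^{-1}$ is the solution
$F$ of (\ref{scba}).

Define the dispersion by $E(k)=\inf{\rm spec}\,H(k)$. The same deletion gives
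the usual one-magnon threshold condition
\begin{equation}
E(k)\le E(k-q)+\omega_q .\label{lip}
\end{equation}
Thus the bandwidth is at most $2J$, and $E(k)\le-4t_a-2t_{pp}+2J<0$.

Our main tool is a comparison argument, in the spirit of Lehner's variational
formula \cite{lehner}. Let $\Omega$ be a set of points $(k,E)$ which, with
each point, contains $(k-q,E-\omega_q)$ for almost every $q$. Call
$\sigma^+\ge0$ an \emph{upper barrier} on $\Omega$ if it makes $Y>0$ and
$\sigma^+\ge\cN[\sigma^+]$. By induction $\cN^n[0]\le\sigma^+$. These iterates
are the self-energies of $H(k)$ truncated to $n$ magnons, so all Schur
complements of the truncated $H(k)-E$ are positive. Letting $n\to\infty$,
\begin{equation}
E\le E(k)\ \text{ on }\Omega,\qquad
\sigma\le\sigma^+\ \text{ where }E<E(k).\label{comp}
\end{equation}
The condition $\sigma^+\ge\cN[\sigma^+]$ is not needed at points where
$E<E(k)$ and $\sigma\le\sigma^+$ are already known. A barrier may therefore
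start from an energy window of width $2J$.

Similarly, let a continuous \emph{lower barrier} satisfy $\sigma^-\le\sigma$
on such a window, and $\sigma^-<\cN[\sigma^-]$ from its upper end onwards.
Then $\sigma^-\le\sigma$ persists for $E<\min_kE(k)$. At a first contact we
would have $\sigma^-<\cN[\sigma^-]\le\cN[\sigma]=\sigma$, a contradiction.

For $\alpha>0$ and $k\ne0,Q$, the energy $E(k)$ is the lower edge of
$A(k,E)$. To see this, let $E_f(k)\ge E(k)$ be the lower spectral edge of $f$.
Here $W$ has rank two, and
$-f^{-1}=-[W^\dagger(h-E)^{-1}W]^{-1}+\sigma$ is a sum of two Herglotz
functions. So $\sigma$ has no spectral weight below $E_f(k)$. As $V_q$ is
invertible almost everywhere, $E_f$ obeys (\ref{lip}) for almost every $q$.
Moreover $Y>0$ for $E<\min(E_f,0)$. Indeed, since $f$ is finite, a first zero
mode would have $W^\dagger\psi=0$, which (\ref{coer}) forbids. Thus $\sigma$
is itself an upper barrier on this set, and $E_f(k)=E(k)$. The edge of $A$
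lies between the two.

Consider first Ising magnons, $\alpha=0$, and let $0<t_{pp}<2t_b$. Put
$E_0=\min_kE(k)$, $\beta_1=4t_b-2t_{pp}$ and $\beta_2=2t_{pp}$. Now $v_q=0$,
so the self-energy is $\sigma_0(E)w_1w_1^\dagger$, with $\sigma_0$ independent
of $k$ and analytic below $E_0+2J$. For $E<0$,
\[
Y=-[4t_a+2t_{pp}+\sigma_0(E)+E]\,w_1w_1^\dagger+|E|(1-w_1w_1^\dagger)
+\beta_1w_2w_2^\dagger+\beta_2(d_1d_1^\dagger+d_2d_2^\dagger).
\]
At $E_0$ this matrix is nonnegative for all $k$ and singular for some $k$.
At $k_0$ the four vectors are orthonormal, so the first coefficient is
nonnegative. It must then vanish, and the zero mode must be $w_1$, orthogonal
to $w_2$ and $d_2$. This requires $\gamma_k=\eta_k=0$, so the minima are
exactly $(\pm\pi/2,\pm\pi/2)$. Eliminating the other three components near
$k_0$ gives
\[
E(k)=E_0+\frac{|E_0|}{1+\sigma_0'(E_0)}
\left[\frac{\beta_1\gamma_k^2}{\beta_1+|E_0|}
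+\frac{\beta_2\eta_k^2}{\beta_2+|E_0|}\right]+o(|k-k_0|^2).
\]
The masses along the magnetic zone boundary and along the diagonal have the
ratio
\begin{equation}
\frac{m_\perp}{m_\parallel}=\frac{2t_b-t_{pp}}{t_{pp}}\,
\frac{2t_{pp}+|E_0|}{4t_b-2t_{pp}+|E_0|}.\label{mass}
\end{equation}
\emph{The minimum is isotropic if and only if $t_{pp}=t_b$, whatever $J$ and
$t_a$ are.} At this value $w_2$ and $d_2$ enter only through
$w_2w_2^\dagger+d_2d_2^\dagger$, which is invariant under $k_x\to k_x+\pi$.
Hence $E(0,0)=E(\pi,0)$ as well. In this limit one symmetry produces both
features that the $t$-$J$ model misses.

From now on $0<\alpha\le1$. Let $-\zeta_1>-\zeta_2>\cdots$ be the zeros of
$\Ai$. Our main result is the following.

\emph{For fixed hoppings and $\alpha$, as $J\to0$ and uniformly in $k$,}
\begin{equation}
E(k)=E_*+\kappa\zeta_1J^{2/3}-\frac{\chi}{3}\,J\ln\frac1J+J\,e(k)+o(J).
\label{main}
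\end{equation}
\emph{Here $E_*$ is the spectral edge at $J=0$. The constants $\kappa$ and
$\chi$, given by Eqs.~(\ref{kappa}) and (\ref{chi}), are strictly positive.
The function $e$ does not depend on $J$ and obeys $|e(k)-e(k-q)|\le\nu_q$.}

We begin the proof at $J=0$, where (\ref{lip}) shows that $E(k)\equiv E_*$.
The first task is to show that $F$ stays bounded as $E\uparrow E_*$, although
$V_q$ may diverge as $|q|^{-1/2}$. Define
\[
\cS_jX(k)=\int dq\,\nu_q^j\,V_q^\dagger X(k-q)V_q,\qquad
\cS^\dagger X(k)=\int dq\,V_qX(k+q)V_q^\dagger,
\]
and put $\cS=\cS_0$ and $TX=\cS[fXf]$.

We need a positivity property. \emph{Let $f$ be finite and positive definite
almost everywhere. Let $r\ne0$ be a nonnegative matrix measure, put
$\tau=\cS^\dagger r$, and suppose $r\ge f\tau f\,dk$. Then
$\cS^\dagger[f\tau f]$ is positive definite at every point.}

Put $r_0=f\tau f$. Since $V_q$ is invertible almost everywhere, $\tau$ and
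$r_0$ are nonzero almost everywhere. If $\cS^\dagger r_0$ has a null vector at
one point, then $r_0$, and hence $\tau$, has rank one almost everywhere. Let
$\varphi(k)$ and $\tilde\varphi(p)$ span their respective kernels. From
$\tau\ge\cS^\dagger r_0$ we get
\[
\big(u_{k-p}\tilde\varphi_2(p),\,v_{k-p}\tilde\varphi_1(p)\big)
\parallel\varphi(k)\qquad\text{for almost all }k,p .
\]
Suppose a component of $\varphi$ vanishes on a set of positive measure. Then
$\varphi$ and $\tilde\varphi$ are almost everywhere the two different
coordinate vectors. So $\tau\propto\varphi\varphi^\dagger$ and
$\varphi^\dagger r_0\varphi\propto(\varphi^\dagger f\varphi)^2>0$, a
contradiction. Otherwise $v_{k-p}/u_{k-p}$ is a function of $k$ times a
function of $p$, and is therefore a single Fourier harmonic. This is false,
because $v_q/u_q=-2\alpha\gamma_q/(2+\nu_q)$. The property follows.
Interchanging $u$ and $v$ proves it with $\cS$ in place of $\cS^\dagger$.

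For $E<E_*$ all functions are smooth, and
$\partial_E\sigma=\cS[W^\dagger F^2W]+T\partial_E\sigma$. The first term on
the right is positive definite, so $T$ has spectral radius less than one. We
may therefore solve
\[
r=1+f\tau f,\qquad\tau=\cS^\dagger r
\]
by iteration. Put $R=\int\Tr r$. We claim that $\tau\ge cR$ uniformly as
$E\uparrow E_*$.

The function $f$ increases to a limit $f_*$. This limit is finite almost
everywhere, because $Y>0$ bounds $\sigma(k_0)$. If the claim fails, then
$\varphi_j^\dagger\tau_j(p_j)\varphi_j/R_j\to0$ along a sequence with
$E_j\uparrow E_*$, $p_j\to p$ and unit vectors $\varphi_j\to\varphi$. Along a
subsequence, $r_j/R_j$ converges weakly to a nonzero measure $\bar r$. The
kernel of $\cS^\dagger$ is integrable, so
$\tau_j/R_j\to\bar\tau=\cS^\dagger\bar r$ in $L^1$, and almost everywhere
along a further subsequence. Fatou's lemma gives
$\bar r\ge f_*\bar\tau f_*\,dk$ and
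$\varphi^\dagger\cS^\dagger[f_*\bar\tau f_*](p)\varphi=0$. This contradicts the
positivity property.

It follows that $R\ge\int\Tr f\tau f\ge cR\int\Tr f^2$, so $f$ is bounded in
$L^2$. Put
\[
M=2+\sup_k\|f\|,\qquad P=1+\sup_k\int dq\,\|f(k-q)\|/\nu_q .
\]
Then $\|\sigma\|\le CP$. Splitting the integral at distance $1/M$ from $0$ and
$Q$, and using the Cauchy--Schwarz inequality outside, gives $P\le C\ln M$.
Applying (\ref{coer}) to the columns of $FW$, and then to those of $F$, gives
\begin{equation}
W^\dagger F^2W\le C(1+Pf^2),\qquad\|F\|\le CP(1+\|f\|).\label{Ff}
\end{equation}
In particular $N\equiv\int\Tr\tau W^\dagger F^2W\le CPR$.

Let a prime denote $\partial/\partial k_x$ or $\partial/\partial k_y$, and put
$\Xi=W'-Y'FW$. Differentiating $f=W^\dagger Y^{-1}W$ twice gives
\begin{equation}
f''-f\sigma''f=2\,\Xi^\dagger F\Xi
+2(W^\dagger FW'\sigma'f+{\rm H.c.})+\mathcal E,\label{second}
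\end{equation}
where the terms in $\mathcal E$ contain no derivative of $\sigma$ and satisfy
$\pm\mathcal E\le CP(1+W^\dagger F^2W)$. Multiply by $\tau$, take the trace
and integrate. Since $\sigma''=\cS f''$, the left side becomes
$\int\Tr(r-f\tau f)\sigma''=\int\Tr\sigma''=0$. To estimate the right side,
define
\[
I=\int\frac{\Tr f'\tau f'}{1+\|f\|}.
\]
We have $F\ge FWW^\dagger F/(1+\|f\|)$ and
$W^\dagger F\Xi=f'-W'^\dagger FW$. So the first term contributes at least
$I-CN$. In the second term insert $\sigma'=\cS f'$ and apply the
Cauchy--Schwarz inequality with weight $1+\|f(k-q)\|$. Since
$\cS^\dagger[f\tau f]\le\tau$, its modulus is at most $C(IPN)^{1/2}$. The last
term is bounded by $CP(R+N)$. Therefore $I\le CP^2R$.

Together with $\tau\ge cR$, this bounds the $H^1$ norm of $(1+\Tr f)^{1/2}$ by
$CP$. The Sobolev inequality in two dimensions and (\ref{Ff}) now give
$\|f\|_{L^6}\le CP^2$ and $\|F\|_{L^6}\le CP^3$. Near $0$ the kernel of $\cS$
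is $O(|q|^{-1})$ with gradient $O(|q|^{-2})$, and likewise near $Q$. Hence
H\"older's inequality gives $\|Y(k)-Y(p)\|\le CP^2|k-p|^{2/3}$. Thus
$\|F\|\ge cM$ on a disk of radius $(MP^2)^{-3/2}$ around the maximum of
$\|f\|$. Integrating $\|F\|^6$ over this disk yields
\[
M^3\le CP^{24}\le C(\ln M)^{24}.
\]
So $M$ is bounded, and $\sigma$ converges uniformly to a continuous
$\sigma_*>0$ with $Y_*>0$.

At $E_*$ the operator $T$ is compact on continuous matrix functions, and its
spectral radius is at most one by continuity. If it were smaller, the implicit
function theorem would give a solution with $Y>0$ above $E_*$, contradicting
(\ref{comp}). The Krein--Rutman theorem then gives nonzero, nonnegative right
and left eigenvectors
\begin{equation}
\mu=\cS[f_*\mu f_*],\qquad r_*=f_*(\cS^\dagger r_*)f_* .\label{eig}
\end{equation}
By the positivity property, $\mu>0$ everywhere and $r_*>0$ almost everywhere.
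If $X$ is another Hermitian right eigenvector, some $\mu-\lambda X$ is
nonnegative and singular at one point, so it vanishes identically. By the
Fredholm alternative, $(1-T)X=X_0$ is therefore solvable exactly when
$\langle X_0\rangle\equiv\int\Tr r_*X_0=0$.

In the coefficients below we write $f$ for $f_*$. We scale $\mu$ and $r_*$ so
that $\langle\mu f\mu\rangle=\langle\cS_1[f\mu f]\rangle=1$, and define
\begin{equation}
\kappa^{-3}=a=\langle\cS[W^\dagger F_*^2W]\rangle>0 .\label{kappa}
\end{equation}

We now restore $J$ and construct barriers. Put $\theta=E-E_*$, introduce an
amplitude $z(E)$, and give $z,\theta,J$ the weights $1,2,3$. We try
\[
\sigma=\sigma_*+z\mu+X_2+X_3,\qquad J\,dz/dE=p_2+p_3,
\]
where $X_j$ and $p_j$ are matrix and scalar polynomials of weight $j$. The
operator $J\,d/dE$ raises the weight by at least one. The shift
$E\to E-J\nu_q$ in (\ref{scba}) can thus be expanded by Taylor's formula.
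Weight one is satisfied by (\ref{eig}). At weight two,
\[
(1-T)X_2=\theta\,\cS[W^\dagger F_*^2W]+z^2T[\mu f\mu]-p_2\,\cS_1[f\mu f].
\]
This is solvable for $p_2=a\theta+z^2$. The coefficient $\mu_2$ of $z^2$ in
$X_2$ obeys
\begin{equation}
\mu_2=Tm-\cS_1[f\mu f],\qquad m\equiv\mu_2+\mu f\mu .\label{mu2}
\end{equation}
At weight three, solvability fixes $p_3=\chi z^3+b_1z\theta+b_2J$. We shall
not need the constants $b_1,b_2$. Collecting the terms in $z^3$ gives
\begin{equation}
\chi=\langle\mu_2f\mu+\mu f\mu_2+\mu f\mu f\mu\rangle
-2\langle\cS_1[fmf]\rangle+\langle\cS_2[f\mu f]\rangle .\label{chi}
\end{equation}

To determine the sign of $\chi$, put $p=k-q$ and
\[
D(k,q)=[(\mu^{-1}m)(p)-\nu_q]f(p)V_q-f(p)V_q\,(\mu^{-1}\mu_2)(k).
\]
Equations (\ref{eig}) and (\ref{mu2}) give
\[
\int dq\,D^\dagger\mu(p)D=T[m\mu^{-1}m]-\mu_2\mu^{-1}\mu_2
-2\cS_1[fmf]+\cS_2[f\mu f].
\]
The bracket $\langle\cdot\rangle$ of the right side is (\ref{chi}), so
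$\chi\ge0$. If $\chi=0$, then $D=0$ almost everywhere. Multiplying $D$ by
$[f(p)V_q]^{-1}$ and taking the trace would give
\begin{equation}
2\nu_q=\Tr(\mu^{-1}m)(k-q)-\Tr(\mu^{-1}\mu_2)(k).\label{const}
\end{equation}
Integration over $k$ would make $\nu_q$ constant. Hence $\chi>0$.

To obtain barriers, let $\Lambda=z^4+\theta^2+J^{4/3}$, and let $\Theta$ solve
$(1-T)\Theta=\langle1\rangle^{-1}-\cS_1[f\mu f]$. Define
\[
\sigma^\pm=\sigma_*+z\mu+X_2+X_3\pm K\Lambda\Theta,\qquad
J\,dz/dE=p_2+p_3\pm K\Lambda .
\]
The expansion above gives
\[
\sigma^\pm-\cN[\sigma^\pm]=\pm K\Lambda/\langle1\rangle
+O(\Lambda)+O_K(\Lambda^{5/4}),
\]
where the first error does not depend on $K$. Choose $K$ large and then $z_1$
small. Then $\sigma^\pm$ satisfy the barrier inequalities for $|z|\le2z_1$ and
small $\theta,J$.

Put $\varepsilon=J^{1/3}$, $z=\varepsilon y$, $\theta=\varepsilon^2x$ and
$L=\ln(1/\varepsilon)$. We start at $x=-L$ with $z^+=\varepsilon$ and
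$z^-=-z_1$. On the preceding window of width $2J$ we have
$\sigma\le\sigma_*\le\sigma^+$, because $\sigma$ increases with $E$ and
decreases with $J$. On the same window $\sigma^-\le\sigma_*-z_1\mu/2$, while
$\sigma\to\sigma_*$ uniformly as $J\to0$. The last fact follows from
monotonicity in $E$ and Dini's theorem at each fixed $E<E_*$. Hence
$\sigma^-\le\sigma\le\sigma^+$ as long as $|z^\pm|\le z_1$.

The amplitudes satisfy
\begin{equation}
\frac{dy}{dx}=ax+y^2+\varepsilon(\chi y^3+b_1xy+b_2)
\pm K\varepsilon^2(y^4+x^2+1).\label{ric}
\end{equation}
At $\varepsilon=0$ one solution is $y_0(x)=-\frac{d}{dx}\ln\Ai(-x/\kappa)$.
Within an interval $O(L^{-1/2})$ of the start, both $y^\pm$ enter the strip
$\frac12\le-y/\sqrt{a|x|}\le2$. They stay there until $x$ reaches a fixed
negative value, because the flow points into the strip. The difference
$y^\pm-y_0$ obeys a linear equation with coefficient
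$y^\pm+y_0\le-c|x|^{1/2}$, driven by the last two terms of (\ref{ric}). Its
initial value is damped to $O(L^{1/2}e^{-cL^{3/2}})=o(\varepsilon)$. Variation
of constants therefore gives
\begin{equation}
y^\pm=y_0+\varepsilon y_1+o(\varepsilon),\label{outer}
\end{equation}
with the same $y_1$ for both signs. By smooth dependence on initial data this
holds locally uniformly for all $x<\kappa\zeta_1$.

From a fixed $x$ just below $\kappa\zeta_1$ onwards, we use $s=1/y$ as the
independent variable. For $s\ge\varepsilon/z_1$,
\[
\frac{dx}{ds}=-\frac1{1+axs^2}+\frac{\varepsilon\chi}{s}
+\varepsilon g(x,s)+O(\varepsilon^2/s^2),
\]
where $g$ is smooth and is the same for both signs. The unperturbed solution
is $x_0(s)=\kappa\zeta_1-s+O(s^3)$. Gronwall's inequality and (\ref{outer})
give
\[
x=x_0(s)+\varepsilon\chi\ln s+\varepsilon x_1(s)
+O(\varepsilon^2/s)+o(\varepsilon),
\]
with $x_1$ continuous at $s=0$.

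Let $E_J$ be the sum of the first three terms of (\ref{main}), and put
$\xi=(E-E_J)/J$. Setting $s=\varepsilon/z$ at fixed $z>0$, we find for both
barriers
\[
\xi=x_1(0)-1/z-\chi\ln z+O(z)+o(1).
\]
Let $z_0(\xi)$ be the small root of this equation without its error terms.
Since $\sigma$ lies between the barriers,
\begin{equation}
\sigma_J(k,\xi)=\sigma_*+z_0\mu+z_0^2\mu_2+O(z_0^3)+o(1).\label{inner}
\end{equation}
This holds for all sufficiently negative $\xi$, with $o(1)$ uniform in $k$ and
on bounded intervals of $\xi$.

Put $e_J(k)=[E(k)-E_J]/J$. The upper barrier bounds $e_J$ from below. By
(\ref{inner}), $\sigma_J$ increases by at least $c\mu$ over a fixed unit
interval of $\xi$. It is convex in $\xi$, so it keeps growing at least at this
rate up to $e_J(k)$. As $W\sigma W^\dagger<h-E$, this bounds $e_J$ from above.

It remains to show that $e_J$ converges. Fix a small $\delta>0$. The increment
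$z_0(\xi+\delta)-z_0(\xi)\sim\delta z_0^2$ dominates $O(z_0^3)$ as
$\xi\to-\infty$. So there is a fixed window $[\xi_1-2,\xi_1]$ on which
$\sigma_J(k,\xi+\delta)\ge\sigma_{J'}(k,\xi)$ for all small $J$ and $J'$. Now
fix $J$ and let $J'\to0$. Eventually $E_{J'}+J'\xi\le E_J+J(\xi+\delta)$
throughout the bounded range $\xi_1-2\le\xi\le\max_k e_J$. By monotonicity in
$E$ and by (\ref{lip}), $\sigma_J(k,\xi+\delta)$ is then an upper barrier for
the $J'$ problem on the set $\xi<e_J(k)-\delta$. Thus
$\liminf_{J'\to0}e_{J'}\ge e_J-\delta$. Letting $J\to0$ and then $\delta\to0$
proves that the limit $e(k)$ exists. Equation (\ref{lip}) makes the convergence
uniform and gives the stated bound on $e$. This proves (\ref{main}).

We turn to the spectral function. For fixed $x<\kappa\zeta_1$,
Eq.~(\ref{outer}) gives
\[
\varepsilon^{-1}\Tr[F(k,E_*+\varepsilon^2x)-F_*(k)]\to Z_*(k)\,y_0(x),\qquad
Z_*(k)=\Tr F_*W\mu W^\dagger F_*>0 .
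\]
Up to a constant, the left side is the Stieltjes transform in $x$ of the
positive measure $A\,dE/J$. The function $y_0$ is meromorphic, with poles
$(\kappa\zeta_n-x)^{-1}$. The continuity theorem for Stieltjes transforms
gives the whole ladder. \emph{For every continuous $\phi$ of compact support,}
\begin{equation}
\lim_{J\to0}\frac1J\int dE\,A(k,E)\,
\phi\!\left(\frac{E-E_*}{J^{2/3}}\right)
=Z_*(k)\sum_{n\ge1}\phi(\kappa\zeta_n).\label{ladder}
\end{equation}
Even with gapless magnons, each string peak is narrow compared with the
spacing, and all peaks have the same leading weight $JZ_*(k)$.

A narrow peak need not be a pole. Let $Z(k)$ be the weight of the delta
function in $A$ at $E(k)$, and let $\Delta=\sqrt{1-\alpha^2}$. \emph{For fixed
$J$ and $k\ne0,Q$,}
\begin{equation}
Z(k)\le\frac{C}{\ln(1/\Delta)}\quad(\Delta\to0),\qquad
Z(k)=0\quad(\alpha=1).\label{nopole}
\end{equation}
Here $J$ need not be small. Let $\psi$ be the $n=0$ component of a normalized
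eigenvector of $H(k)$ at $E(k)$. Then $[h-E(k)]\psi$ lies in the range of $W$.
Pair it with the component $\psi_\perp$ orthogonal to that range. Since
$\psi_\perp^\dagger h\psi_\perp\ge0$, we get
$|E(k)||\psi_\perp|\le\|h\|\,|\psi-\psi_\perp|$. Thus
$|W_k^\dagger\psi|\ge c|\psi|$.

For $E<E(k)$ we have $0<H(k-q)+\omega_q-E\le H(k)-E+C(|q|+\Delta)$. Taking
inverses gives
\[
F(k-q,E-\omega_q)\ge\frac{\psi\psi^\dagger}{E(k)-E+C(|q|+\Delta)} .
\]
For small $q$ and $\Delta$, both singular values of $V_q$ exceed
$c(|q|+\Delta)^{-1/2}$. Since $W_k$ has rank two, it follows that
$|U(k,q)^\dagger\psi|^2\ge c|\psi|^2/(|q|+\Delta)$. Positivity of $Y$ now
requires
\[
\Tr(h-E)\ge\Tr W\sigma W^\dagger\ge c|\psi|^2\int_{|q|<c}
\frac{d^2q}{(|q|+\Delta)\,[E(k)-E+|q|+\Delta]} .
\]
Let $E\uparrow E(k)$. Since $Z(k)\le4\sup|\psi|^2$, Eq.~(\ref{nopole}) follows.

The pole at the band minimum reported in Ref.~\cite{sbr} therefore does not
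survive on the infinite lattice, and the spectral edge at $(\pi/2,0)$ carries
no pole either. A momentum grid or a finite damping cuts off the logarithm.
The cause is the singular coupling between $w_1$ and $w_2$, which the SCBA
leaves uncorrected. Equation (\ref{nopole}) does not imply that the model
(\ref{H}) itself has no quasiparticle.

The Born equation of the $t$-$t'$-$t''$-$J$ model, with $t=1$, has the form
(\ref{scba}) with scalar $h(k)$ and $W_k=(1,\gamma_k)$. This $W$ has rank one,
so the proof of (\ref{nopole}) does not apply. \emph{Equations (\ref{main})
and (\ref{ladder}) do hold}, with three changes in the proof. First,
(\ref{coer}) is replaced by $|\psi|\le|W^\dagger\psi|$, and the spectral edge
is identified using the scalar $F$. Second, $v_{k-p}/u_{k-p}$ is analytic in
$p$ away from two points and is not a multiple of $\gamma_p$. Hence for every
$k$ and $\varphi\ne0$, both $W_pV_{k-p}\varphi$ and
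$W_pV_{k-p}^\dagger\varphi$ are nonzero for almost every $p$. It follows that
$f\tau f$ is almost everywhere a positive multiple of $W^\dagger W$, and that
$\cS$ and $\cS^\dagger$ map such functions to positive definite ones. This
gives the positivity property and the finiteness of $f_*$. Third, $\chi=0$ now
implies $DW_k^\dagger=0$. Then $W^\dagger$ is an eigenvector of $\mu^{-1}m$,
and hence of $\mu^{-1}\mu_2=\mu^{-1}m-f\mu$. Equation (\ref{const}) holds with
each trace replaced by twice the eigenvalue, and gives the same contradiction.

The $J^{2/3}$ law goes back to Bulaevskii, Nagaev and Khomskii \cite{bnk}.
For one-band models with Ising magnons, the Airy ladder and its equal weights
are known exactly in the retraceable-path approximation and on the Bethe lattice
\cite{klr,sr,ising}. Starykh and Reiter \cite{sr} also treated the first order
in $\alpha$, at which the magnons are still dispersionless. For Heisenberg
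magnons, string peaks were seen numerically \cite{num}, and a weight of order
$J$ was obtained by assuming a dominant pole \cite{klr}. The closest analytic
work is that of Chubukov and Morr \cite{cm}. They identified the scale
$J^{2/3}$ using a simplified vertex, and assumed that the band edge lies within
$O(J)$ of its $J=0$ position. Equation (\ref{main}) shows that the shift is
larger, and determines it. To our knowledge neither a derivation of
(\ref{ladder}) for dispersive magnons nor the term $J\ln J$ has been given
before. The origin of this term is clearest for scalar, $k$-independent $f$
and $\mu$. There (\ref{chi}) is the variance of $\nu_q$ divided by its mean,
both weighted by $|V_q|^2$. It measures the fluctuation of the string energy
at fixed length.

Other Born calculations for spin-fermion models \cite{three}, and the
variational work of Ebrahimnejad, Sawatzky and Berciu \cite{esb}, are
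numerical. The latter find that spin fluctuations have little effect on the
three-band dispersion, which makes the Ising criterion (\ref{mass}) of
practical interest. That $t_{pp}$ selects $k_0$ in a N\'eel background was
noted by Frenkel et al.\ \cite{fren}. At $J=0$, Eq.~(\ref{scba}) is a matrix
Dyson equation, and the use of positive eigenvectors at a spectral edge is
familiar from that subject \cite{dyson}. Our kernel is unbounded and
nonsymmetric, which is why we proved boundedness directly from (\ref{second}).

In summary, we have obtained the strong-coupling expansion of the SCBA
dispersion through the order at which momentum dependence first appears,
together with the limiting spectral function. The results hold for every
$t_{pp}$, and also for the one-band Born equation. We have shown that the
three-band equation with Heisenberg magnons has no pole at its spectral edge
for $k\ne0,Q$, and that its Ising limit is isotropic exactly at $t_{pp}=t_b$.
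All of these are statements about the SCBA; vertex corrections and the local
Cu--O exchange are not included. We have not evaluated $\kappa$, $\chi$ or
$e(k)$ numerically, and the mass ratio for Heisenberg magnons is not obtained
in closed form.

\end{document}
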